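# A short proof of the characterization of generators of linear fractional semigroups of the ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bracci, Contreras and Díaz-Madrigal characterized the infinitesimal generators of semigroups of linear fractional self-maps of the unit ball of $\mathbb C^n$. We prove their theorem in about a page, using only linear algebra and one linear differential equation with constant coefficients. The proof uses no fixed points, changes of coordinates or case distinctions. We also give a short proof of their rigidity theorem in the disc.

## 1. The theorem

Let $\mathbb B$ be the open unit ball of $\mathbb C^n$, $n\ge1$, and write $\langle z,w\rangle=w^*z$. We use the definitions of [3].

A *semigroup* on $\mathbb B$ is a family $(\varphi_t)_{t\ge0}$ of holomorphic self-maps, continuous in $t$ for the compact-open topology, with $\varphi_0=\mathrm{id}$ and $\varphi_{t+s}=\varphi_t\circ\varphi_s$. Its *generator* is the holomorphic map $G:\mathbb B\to\mathbb C^n$ such that
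$$
\partial_t\varphi_t(z)=G(\varphi_t(z))\qquad(t\ge0,\ z\in\mathbb B).\tag{1}
$$
Every semigroup has a generator [1, Proposition 2.5.22], as the statement of the theorem presupposes. A map on $\mathbb B$ is *linear fractional* if it is nonconstant and has the form
$$
z\mapsto\frac{Pz+q}{\langle z,r\rangle+d},\qquad P\in\mathbb C^{n\times n},\quad q,r\in\mathbb C^n,\quad d\in\mathbb C,\quad |d|>\|r\|.
$$

**Theorem 1.** *For a semigroup $(\varphi_t)$ on $\mathbb B$ with generator $G$, the following are equivalent.*

(i) *Every $\varphi_t$ is linear fractional.*

(ii) *There are $a,b\in\mathbb C^n$ and $A\in\mathbb C^{n\times n}$ such that*
$$
G(z)=a-\langle z,a\rangle z-\big[Az+\langle z,b\rangle z\big].\tag{2}
$$

(iii) *$G$ has the form (2), and*
$$
|\langle b,u\rangle|\le\operatorname{Re}\langle Au,u\rangle\qquad\text{for all }u\in\partial\mathbb B.\tag{3}
$$

The equivalence of (i) and (iii) is the main theorem of Bracci, Contreras and Díaz-Madrigal [3, Theorems 0.2 and 1.4]. Their statement adds that $a,b,A$ are not all zero. Since $G$ determines $a,b,A$, this clause only excludes the trivial semigroup $\varphi_t\equiv\mathrm{id}$.

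### Previous work

The only earlier proof of the full theorem that I know is the one in [3]. For necessity, it differentiates the coefficients of $\varphi_t$, taking their regularity in $t$ for granted. It then obtains (3) from the fact that generators form a convex cone and from a representation theorem of Aharonov, Elin, Reich and Shoikhet [2]. For sufficiency, it separates the following cases.

- If $G$ has a zero in $\mathbb B$, an automorphism moves it to the origin. There are then two subcases, according to the spectrum of the linear part.
- If $G$ has no zero, the proof uses the Denjoy–Wolff theorem for semigroups, Rudin's Julia–Wolff–Carathéodory theorem in the ball, and a computation in the Siegel half-space.

Later work on embedding linear fractional maps of the ball in semigroups [4, 8] also proceeds by dynamical type and normal forms.

### What is new

The contribution is the proof, which needs none of those results. It has three steps.

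1. Clearing the denominator of $\varphi_t(z)-z$ gives a map that already has the form (2). Passing to the limit requires no regularity of the coefficients.
2. An integrating factor lifts each orbit of the given semigroup to a solution of a linear equation. This yields one formula for $\varphi_t$, valid at all times and for all dynamical types.
3. The inequality $\|\varphi_t\|<1$ then gives both the condition on the denominator and (3).

The linearization of a Riccati equation in step 2 is classical; see [11] for the relation between Riccati equations and linear fractional maps. Vesentini [10] and Stachó [9] used it for semigroups of holomorphic isometries of the Hilbert ball. The use of $(n+1)\times(n+1)$ matrices and an indefinite Hermitian form for linear fractional maps of $\mathbb B$ follows Cowen and MacCluer [7].

Section 2 is the complete proof of Theorem 1. Sections 3 and 4 give short proofs of two further results of [3].

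## 2. Proof of Theorem 1

**(i) ⇒ (ii).** The maps of the form (2) are exactly the maps
$$
z\mapsto a+Lz-\langle z,c\rangle z\qquad(a,c\in\mathbb C^n,\ L\in\mathbb C^{n\times n}),
$$
with $L=-A$ and $c=a+b$. They form a finite-dimensional vector space $V$ of maps on $\mathbb B$, and each determines its coefficients $(a,L,c)$. Hence $V$ is closed under pointwise limits, and pointwise convergence in $V$ is convergence of the coefficients.

For each $t$, write $\varphi_t(z)=(P_tz+q_t)/(1+\langle z,r_t\rangle)$ with $\|r_t\|<1$. Then
$$
F_t(z):=\big(1+\langle z,r_t\rangle\big)\big(\varphi_t(z)-z\big)=q_t+(P_t-I)z-\langle z,r_t\rangle z
$$
belongs to $V$. As $t\downarrow0$, the first factor is bounded by $2$ and the second tends to $0$. So $F_t\to0$ pointwise, and its coefficient $r_t$ tends to $0$. The first factor therefore tends to $1$, and (1) gives $F_t/t\to G$ pointwise. Thus $G\in V$.

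**(ii) ⇒ (i).** For $z\in\mathbb C^n$, consider the linear system in $\mathbb C^n\times\mathbb C$
$$
x'=\lambda a-Ax,\qquad \lambda'=\langle x,a+b\rangle,\qquad (x,\lambda)(0)=(z,1).\tag{4}
$$
Its unique solution is
$$
\begin{pmatrix}x_t(z)\\ \lambda_t(z)\end{pmatrix}=e^{tX}\begin{pmatrix}z\\1\end{pmatrix},
\qquad X=\begin{pmatrix}-A&a\\(a+b)^*&0\end{pmatrix}.
$$
This vector is affine in $z$, and it is never zero because $e^{tX}$ is invertible.

For $z\in\mathbb B$, put $w(t)=\varphi_t(z)$ and $\mu(t)=\exp\int_0^t\langle w(s),a+b\rangle\,ds$. By (1) and (2), $w'=a-Aw-\langle w,a+b\rangle w$. Hence
$$
(\mu w)'=\mu a-A(\mu w),\qquad \mu'=\langle\mu w,a+b\rangle .
$$
So $(\mu w,\mu)$ is the solution of (4). Since $\mu\ne0$, we obtain
$$
\varphi_t(z)=\frac{x_t(z)}{\lambda_t(z)}\qquad(t\ge0,\ z\in\mathbb B).\tag{5}
$$
Since $\|\varphi_t\|<1$ on $\mathbb B$, continuity gives
$$
\|x_t(z)\|\le|\lambda_t(z)|\qquad(t\ge0,\ z\in\overline{\mathbb B}).\tag{6}
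$$
As $x_t$ and $\lambda_t$ never vanish together, (6) shows that $\lambda_t$ has no zero on $\overline{\mathbb B}$. Writing $\lambda_t(z)=\langle z,r\rangle+d$, this says exactly that $|d|>\|r\|$. Finally, $\varphi_t$ is nonconstant, because $e^{tX}$ takes nonproportional vectors $(z,1)$, $(\tilde z,1)$ to nonproportional vectors. So $\varphi_t$ is linear fractional.

**(ii) ⇒ (iii).** Let $\|u\|=1$. The function $h(t)=|\lambda_t(u)|^2-\|x_t(u)\|^2$ vanishes at $t=0$ and is nonnegative for $t\ge0$ by (6). Hence, by (4),
$$
0\le\tfrac12h'(0)=\operatorname{Re}\langle u,a+b\rangle-\operatorname{Re}\langle a-Au,u\rangle
=\operatorname{Re}\langle Au,u\rangle+\operatorname{Re}\langle u,b\rangle .
$$
Replace $u$ by $e^{i\theta}u$, with $\theta$ chosen so that $e^{i\theta}\langle u,b\rangle=-|\langle u,b\rangle|$. This leaves $\langle Au,u\rangle$ unchanged and gives (3).

The implication (iii) ⇒ (ii) is trivial. ∎

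**Remark.** The first step works unchanged along any sequence $t_k\downarrow0$. So a semigroup is linear fractional as soon as it has linear fractional iterates at arbitrarily small positive times.

## 3. Every admissible field is a generator

Theorem 1 starts from a given semigroup. The proof in [3] also shows, using [2] and the cone property, that every field satisfying (2) and (3) is a generator. This follows from (4) as well.

**Proposition 2.** *If $a,b\in\mathbb C^n$ and $A\in\mathbb C^{n\times n}$ satisfy (3), then (5) defines a semigroup on $\mathbb B$ with generator (2).*

*Proof.* Fix $z\in\mathbb B$, let $(x,\lambda)$ solve (4), and put $h=|\lambda|^2-\|x\|^2$, so that $h(0)>0$. By (3) and homogeneity, $\operatorname{Re}\langle Ax,x\rangle\ge\|x\|\,|\langle x,b\rangle|$. As long as $h\ge0$, we have $2\|x\|\le|\lambda|+\|x\|$, and therefore
$$
h'=2\operatorname{Re}\langle Ax,x\rangle+2\operatorname{Re}\big(\bar\lambda\langle x,b\rangle\big)
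\ge-2|\langle x,b\rangle|\,\big(|\lambda|-\|x\|\big)\ge-\|b\|\,h .
$$
A first zero $T>0$ of $h$ would thus satisfy $h(T)\ge e^{-\|b\|T}h(0)>0$, which is impossible. So $h>0$ on $[0,\infty)$.

Consequently (5) defines holomorphic self-maps of $\mathbb B$, jointly continuous in $(t,z)$, with $\varphi_0=\mathrm{id}$. The semigroup law follows from $e^{(t+s)X}=e^{tX}e^{sX}$. The quotient rule and (4) give (1), with $G$ as in (2). ∎

## 4. Rigidity in the disc

The other theorem announced in the introduction of [3] concerns the unit disc $\mathbb D$.

**Theorem 3** ([3, Theorems 0.3 and 3.2]). *If $(\varphi_t)$ is a semigroup on $\mathbb D$ and $\varphi_{t_0}$ is linear fractional for some $t_0>0$, then every $\varphi_t$ is linear fractional.*

The proof in [3] treats the elliptic, hyperbolic and parabolic cases separately, using uniqueness theorems for the Schröder, Valiron and Baker–Pommerenke intertwining maps. A later approach [5] determines, type by type, the maps that commute with a linear fractional map.

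The following proof does not use the dynamical type. Extending commuting maps to a domain on which the given map is invertible is a standard idea of iteration theory; compare Cowen [6]. Here that domain is simply a union of round discs.

*Proof.* Regard $f=\varphi_{t_0}$ as a Möbius transformation of the Riemann sphere, with iterates $f^k$, $k\in\mathbb Z$. Since $f(\mathbb D)\subset\mathbb D$, the round discs $D_k=f^{-k}(\mathbb D)$, $k\ge0$, increase, and $f$ maps their union $\Omega$ bijectively onto itself.

The complement of $\Omega$ is a decreasing intersection of closed spherical caps, so it is a closed cap or a point. (Pass to a subsequence along which the centres and radii converge.) Thus $\Omega$ is a Möbius image of $\mathbb D$ or of $\mathbb C$, and every holomorphic bijection of $\Omega$ is a Möbius transformation.

Since $\varphi_t$ commutes with $f$ on $\mathbb D$, the maps
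$$
f^{-k}\circ\varphi_t\circ f^k:D_k\to D_k
$$
agree on their common domains. They define a holomorphic extension $\Phi_t:\Omega\to\Omega$ of $\varphi_t$. On each $D_k$, hence on $\Omega$, we have $\Phi_{t+s}=\Phi_t\circ\Phi_s$ and $\Phi_{t_0}=f$.

Given $t\ge0$, choose an integer $m\ge1$ with $s=mt_0-t\ge0$. Then
$$
\Phi_t\circ\Phi_s=\Phi_s\circ\Phi_t=f^m .
$$
So $\Phi_t$ is a bijection of $\Omega$, and hence a Möbius transformation. It is bounded on $\mathbb D$, so its pole lies outside $\overline{\mathbb D}$. Thus $\varphi_t$ is linear fractional. ∎

Theorem 3 fails in the ball of $\mathbb C^2$, by an example of Chen and Zhou [4, Section 2]. So the sequence of times in the remark of Section 2 cannot in general be replaced by a single time.
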